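\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\Ed}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde{\omega}}
\newcommand{\dt}{\widetilde{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Shallow clique minors in preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the largest \textit{shallow clique minor} of the Barab\'asi--Albert graph on $n$ vertices. For every fixed depth $\rho$ it is asymptotic to an explicit constant times $(\log n)^{2\rho}/\log\log n$. The previously known bounds were $(\log n)^{1/4}$ and $(\log n)^{O(\rho^2)}$. We also find the asymptotics of the largest subdivided clique and of the maximal density of a shallow topological minor. For affine preferential attachment, we prove that the process has \textit{bounded expansion} exactly when its degree exponent exceeds $3$. For exponents below $3$ we compute, at every depth, the polynomial order of the largest shallow clique minor.
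\end{abstract}

\maketitle

\section{Introduction}
Most large networks observed in practice have few edges per vertex. This alone says little about their structure, since subdividing the edges of any graph makes its average degree smaller than four. The theory of sparsity of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO12} asks instead which graphs can be obtained by contracting subgraphs of small radius. If these graphs always have bounded density, or bounded clique number, then many hard problems become tractable \cite{DKT13,GKS17}. We refer to \cite{DRR19} for measurements on real networks and for results on several random models.

The preferential attachment graph of Barab\'asi and Albert \cite{BA99} is a borderline case for this theory. Its cliques have bounded size, but its subdivided cliques grow slowly with the number of vertices. In this paper we find the exact rate of this growth, and we describe how it changes with the exponent of the degree distribution.

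\subsection{The preferential attachment model}
Fix an integer $m\ge2$ and a real number $\delta>-m$, and set
\[
a:=1+\frac{\delta}{m},\qquad \gamma:=\frac1{1+a}.
\]
The graph is built in two stages.
\begin{itemize}
\item \textit{Attachment}: at time $t=1,2,\dots$ the \textit{point} $t$ chooses a target $X_t\in[t]:=\{1,\dots,t\}$, with
\begin{equation}\label{eq:rule}
\Pd(X_t=s\mid X_1,\dots,X_{t-1})=\frac{a+\#\{t'<t:X_{t'}=s\}}{(1+a)t-1}.
\end{equation}
\item \textit{Merging}: the points in $I_v:=\{m(v-1)+1,\dots,mv\}$ form the \textit{vertex} $v$. Two vertices $u<v$ are adjacent if $X_t\in I_u$ for some $t\in I_v$.
\end{itemize}
Let $G_n$ be the resulting graph on $[n]$. Loops and multiple edges play no role for us. The degrees follow a power law with exponent $3+\delta/m$, see \cite{H17}. For $\delta=0$ this is the Barab\'asi--Albert model, in the form given by Bollob\'as and Riordan \cite{BR04}. We write \textit{w.h.p.} for ``with probability tending to one as $n\to\infty$''.

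\subsection{Shallow cliques}
An $r$-\textit{subdivision} of a graph $H$ is obtained by replacing its edges by internally disjoint paths with $r$ internal vertices each. In a $(\le r)$-\textit{subdivision} each path has at most $r$ internal vertices. The original vertices of $H$ are the \textit{branch vertices}. Let $\wt_r(G)$ be the largest $k$ such that $G$ contains a $(\le r)$-subdivision of $K_k$. Let $\omega_\rho(G)$ be the largest $k$ such that $K_k$ is a \textit{minor of depth} $\rho$ of $G$. This means that $G$ has $k$ disjoint subgraphs of radius at most $\rho$, any two of which are joined by an edge.

For $\delta=0$, Demaine et al.\ \cite{DRR19} showed that $G_n$ contains any fixed $1$-subdivided clique with probability bounded away from zero. Dreier, Kuinke and Rossmanith \cite{DKR18,DKR20a} then proved that, w.h.p.,
\begin{equation}\label{eq:known}
\lfloor(\log n)^{1/4}\rfloor\le\wt_1(G_n)\le\omega_\rho(G_n)\le(\log n)^{O(\rho^2)}.
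\end{equation}
To our knowledge these are the best bounds available, and they leave the order of growth open at every depth. Our first result closes the gap for each fixed depth.

For a permutation $\sigma$ of $[r]$, put $\sigma_0=\sigma_{r+1}=0$ and let $\mathrm{pk}(\sigma)$ be its number of \textit{peaks}, that is, of $l\in[r]$ with $\sigma_{l-1}<\sigma_l>\sigma_{l+1}$. Define
\[
\kappa_r:=\Big(\frac m2\Big)^{r+1}\frac1{r!}\sum_{\sigma}\Big(1-\frac1{m^2}\Big)^{\mathrm{pk}(\sigma)}.
\]
For instance, $\kappa_1=(m^2-1)/4$ and $\kappa_2=m(m^2-1)/8$.

\begin{theorem}[Shallow cliques]\label{thm:clique}
Let $\delta=0$. For all fixed integers $r,\rho\ge1$, in probability,
\[
\frac{\log\log n}{(\log n)^r}\,\wt_r(G_n)\longrightarrow\frac{\kappa_r}{r}
\qquad\text{and}\qquad
\frac{\log\log n}{(\log n)^{2\rho}}\,\omega_\rho(G_n)\longrightarrow\frac{\kappa_{2\rho}}{2\rho}.
\]
\end{theorem}

Thus neither exponent in \eqref{eq:known} is sharp. Moreover, $\omega_\rho(G_n)$ and $\wt_{2\rho}(G_n)$ agree to first order: contracting trees is no more effective than contracting paths.

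\subsection{Density of shallow topological minors}
Let $\dt_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over all simple graphs $H$ such that $G$ contains a $(\le r)$-subdivision of $H$. The number $\dt_{2\rho}(G)$ is known as the \textit{topological grad} of depth $\rho$. A class of graphs has \textit{bounded expansion} if each $\dt_r$ is bounded on it. Equivalently, its minors of each fixed depth have bounded density \cite{NO12}.

Gago and Schlatter \cite{GS09} conjectured that the Barab\'asi--Albert graph has unbounded expansion, and this follows from \eqref{eq:known}. The next theorem gives the exact rate.

\begin{theorem}[Density]\label{thm:density}
Let $\delta=0$. For every fixed $r\ge1$, in probability,
\[
\frac{\dt_r(G_n)}{(\log n)^r}\longrightarrow2\kappa_r.
\]
\end{theorem}

\subsection{Other degree exponents}
Bounded expansion was established in \cite{DRR19} for Chung--Lu and configuration graphs with sufficiently light degree tails. For a general class of unclustered power-law graphs, \cite{DKR20b} bounds the number of vertices whose removal leaves neighborhoods of bounded treewidth. For exponents below $3$ that bound is a power of $n$ whose exponent grows quadratically with the radius. For the model \eqref{eq:rule} we prove the following.

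\begin{theorem}[Phase transition]\label{thm:other}\
\begin{enumerate}
\item[(i)] If $\delta>0$, then almost surely the class $\{G_n:n\ge1\}$ has bounded expansion. In particular, $\sup_n\omega_\rho(G_n)<\infty$ for every $\rho$.
\item[(ii)] If $\delta<0$ and $\rho\ge1$, set
\[
A:=\frac{a^{\lfloor(\rho+1)/2\rfloor}+a^{\lceil(\rho+1)/2\rceil}}{1+a},\qquad\theta:=\frac{1-A}{2-A}.
\]
There is a constant $b=b(m,\delta,\rho)$ such that, w.h.p.,
\[
\lfloor n^{\theta}/\log n\rfloor\le\omega_\rho(G_n)\le n^{\theta}(\log n)^b.
\]
\end{enumerate}
\end{theorem}

In (ii) we have $0<a<1$. The exponent $\theta$ equals $(1-a)/2$ for $\rho=1$ and $(1-a)/(2-a)$ for $\rho=2$, and it tends to $1/2$ exponentially fast in $\rho$. The value $1/2$ cannot be exceeded, since $G_n$ has at most $mn$ edges.

\subsection{Organization}
Section~\ref{sec:edges} makes the targets conditionally independent and estimates the edge probabilities. Section~\ref{sec:paths} shows that, for $\delta=0$, the short paths between early vertices behave like the edges of an independent random graph. Section~\ref{sec:upper} proves that later vertices do not help. Section~\ref{sec:other} treats $\delta\ne0$, and Section~\ref{sec:main} assembles the three theorems. Throughout, $L:=\log n$.

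\section{Bounds for the edge probabilities}\label{sec:edges}
We use the P\'olya urn description of preferential attachment, due to Berger, Borgs, Chayes and Saberi \cite{BBCS14}. See \cite{BR04} for $\delta=0$ and \cite{GHHR22} for versions with loops. We include the short derivation.

\subsection{Conditional independence}
Reveal $X_t$ by asking, for $s=t,t-1,\dots$, whether $X_t=s$, until the answer is yes. By \eqref{eq:rule}, whenever the question about $s$ is asked, the answer is yes with conditional probability
\[
\frac{a+\#\{\text{earlier positive answers about }s\}}{a+(1+a)(s-1)+\#\{\text{earlier questions about }s\}}.
\]
So the answers about different $s$ come from independent P\'olya urns. By de Finetti's theorem we may assume that there are independent variables $\psi_1=1$ and $\psi_s\sim\mathrm{Beta}(a,(1+a)(s-1))$, $s\ge2$, such that given $\psi=(\psi_s)$ the targets are independent and
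\begin{equation}\label{eq:urn}
\Pd_\psi(X_t=s)=\psi_s\prod_{j=s+1}^t(1-\psi_j).
\end{equation}
Here $\Pd_\psi$ is the conditional law given $\psi$.

From now on we fix $\psi$ in a set of probability one and work under $\Pd_\psi$. The letters $c$ and $C$ denote positive finite constants, which may change from line to line and may depend on $\psi$ and on the fixed parameters, but not on $n$. By dominated convergence, an event that holds w.h.p.\ under $\Pd_\psi$ for almost every $\psi$ also holds w.h.p.\ under $\Pd$.

\subsection{Vertex weights}
Define
\[
\xi_v:=\frac{mv}{\gamma}\Big(1-\prod_{t\in I_v}(1-\psi_t)\Big),\qquad
z_v:=\frac{\xi_v}{\sqrt v},\qquad y_v:=\frac{1+\xi_v}{\sqrt v}.
\]
The $\xi_v$ are independent. Since $t\psi_t/\gamma$ converges in law to $\mathrm{Gamma}(a)$, the variable $\xi_v$ converges in law to $\xi\sim\mathrm{Gamma}(ma)$. Also
\[
\Ed(t\psi_t)^j\le a(a+1)\cdots(a+j-1)/a^j,
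\]
so the $\xi_v$ have a uniformly bounded exponential moment. Hence all their moments converge, and almost surely $\max_{v\le n}\xi_v\le L^2$ for large $n$.

\begin{lemma}\label{lem:edge}
The following hold for almost every $\psi$.
\begin{enumerate}
\item[(i)] For $u<v$ and $t\in I_v$, the ratio of $\Pd_\psi(X_t\in I_u)$ to $\frac\gamma m\xi_uu^{-\gamma}v^{\gamma-1}$ lies between $c$ and $C$. It tends to $1$ as $u\to\infty$, uniformly in $v$ and $t$.
\item[(ii)] For each integer $d\ge1$ there is $C_d$ such that, for all $l\ge0$,
\[
\sum_{2^l\le v<2^{l+1}}y_v^d\le C_d\,2^{l(1-d/2)}.
\]
\item[(iii)] If $\delta=0$, then $\#\{v:z_v\ge s\}\sim m(m+1)/s^2$ as $s\downarrow0$. Consequently the sum of the $q$ largest $z_v$ is asymptotic to $2\sqrt{m(m+1)q}$ as $q\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge2$ the variable $-\log(1-\psi_t)$ has mean $(1-\gamma)/t+O(t^{-2})$ and variance $O(t^{-2})$. By Kolmogorov's convergence theorem, $R_t:=\prod_{j=2}^t(1-\psi_j)^{-1}$ satisfies $R_t\sim\zeta t^{1-\gamma}$ almost surely, with $0<\zeta<\infty$. Summing \eqref{eq:urn} over $I_u$ gives
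\[
\Pd_\psi(X_t\in I_u)=\frac{\gamma\xi_u}{mu}\cdot\frac{R_{mu}}{R_t},
\]
and (i) follows. Part (ii) follows from the strong law of large numbers for the independent variables $(1+\xi_v)^d$, whose means and variances are bounded.

The count in (iii) is a sum of independent indicators. By dominated convergence,
\[
s^2\sum_v\Pd(\xi_v^2\ge s^2v)\longrightarrow\int_0^\infty\Pd(\xi^2\ge x)\,dx=m(m+1).
\]
Chebyshev's inequality and the Borel--Cantelli lemma give almost sure convergence along each sequence $s=(1+\e)^{-j}$, and monotonicity gives the full limit. The $q$-th largest $z_v$ is therefore asymptotic to $\sqrt{m(m+1)/q}$, which implies the last assertion.
\end{proof}

If $\delta\ge0$, then $\gamma\le1/2$ and part (i) gives
\begin{equation}\label{eq:yy}
\Pd_\psi(X_t\in I_u)\le Cy_uy_v(u/v)^{1/2-\gamma}\le Cy_uy_v\qquad(u<v,\ t\in I_v).
\end{equation}
Part (ii) gives, for $J\ge2$ and each $d\ge3$,
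\begin{equation}\label{eq:sums}
\sum_{v\le J}y_v\le C\sqrt J,\qquad\sum_{v\le J}y_v^2\le C\log J,\qquad\sum_{v>J}y_v^d\le CJ^{1-d/2}.
\end{equation}

To avoid ambiguities caused by multiple edges, we record which point creates each edge of a path. The integer $r\ge1$ is fixed.

\begin{definition}
A \textup{route} is a path on distinct vertices of $[n]$ with at most $r$ internal vertices, together with a choice of a point $t\in I_v$ for each of its edges $\{u,v\}$, $u<v$. Different edges receive different points. The route is \textup{present} if $X_t\in I_u$ for each of these edges. We write $\pi_P$ for the $\Pd_\psi$-probability that the route $P$ is present.
\end{definition}

Routes that use disjoint sets of points are present independently under $\Pd_\psi$.

\section{Short paths between early vertices}\label{sec:paths}
In this section and the next, $\delta=0$. We set
\[
\Lambda:=\kappa_rL^r,\qquad\lambda:=\frac{\Lambda}{m(m+1)},\qquad K:=\frac{\Lambda}{\log\Lambda},\qquad x_i:=\sqrt\lambda\,z_i.
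\]

\subsection{The expected number of routes}
For $i<j\le M$, let $\mu_{ij}(M)$ be the sum of $\pi_P$ over the routes from $i$ to $j$ that have exactly $r$ internal vertices, all larger than $M$.

\begin{lemma}\label{lem:mean}
Let $M_0=M_0(n)\to\infty$. Uniformly over $M_0<i<j\le M$ and over $M$,
\[
\mu_{ij}(M)\le(1+o(1))x_ix_j.
\]
If $M=M(n)$ satisfies $\log M=o(L)$, then $\mu_{ij}(M)=(1+o(1))x_ix_j$ uniformly in these $i,j$.
\end{lemma}

\begin{proof}
Fix the internal vertices $v_1,\dots,v_r$, and let $\sigma$ be the permutation that records their relative order. Let $d_l\in\{0,1,2\}$ be the number of neighbors of $v_l$ on the path that are larger than $v_l$. If $\sigma$ has $p$ peaks, then $d_l=0$ for $p$ indices, $d_l=2$ for $p-1$ indices, and $d_l=1$ for the other $r-2p+1$. At a peak two different points of the same vertex are needed, so the points can be chosen in $m^{r+1}(1-1/m)^p$ ways. By Lemma~\ref{lem:edge}(i), an edge $\{u,v\}$ with $u<v$ contributes the factor $(1+o(1))\xi_u/(2m\sqrt{uv})$. Hence $\mu_{ij}(M)=(1+o(1))z_iz_jT_M$, where
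\[
T_M:=2^{-r-1}\sum_{\substack{M<v_1,\dots,v_r\le n\\ \text{distinct}}}\Big(1-\frac1m\Big)^{p}\prod_{l=1}^r\frac{\xi_{v_l}^{d_l}}{v_l}.
\]
Since $T_M\le T_1$, it suffices to show that $T_M\sim\lambda$ when $\log M=o(L)$.

For $d\in\{0,1,2\}$ the series $\sum_v(\xi_v^d-\Ed\xi_v^d)/v$ converges almost surely. So the measure that puts mass $\xi_v^d/(vL)$ at $(\log v)/L$, for $M<v\le n$, converges weakly to $\Ed\xi^d$ times Lebesgue measure on $[0,1]$. The products of these measures converge as well. Each $\sigma$ corresponds to an open simplex of volume $1/r!$ whose boundary is null. As $\Ed\xi=m$ and $\Ed\xi^2=m(m+1)$, we get
\[
T_M\sim\frac{L^r}{2^{r+1}r!}\sum_\sigma\Big(1-\frac1m\Big)^pm^{r-2p+1}\big(m(m+1)\big)^{p-1}.
\]
The summand equals $m^r(1-m^{-2})^p/(m+1)$, so the right side is $\lambda$.
\end{proof}

\subsection{Coupling with independent edges}
We use three scales and one window:
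\[
N_0:=L^{r-1/4},\qquad N:=L^{r+1/2},\qquad M:=\exp(L^{1/4}),\qquad W:=\{i:N_0<i\le N\}.
\]
In the rest of this section all routes have both ends in $W$. A route is \textit{principal} if it has exactly $r$ internal vertices, all larger than $M$, and it is \textit{secondary} otherwise. Let $\cP$ and $\cS$ be the graphs on $W$ formed by the pairs joined by a present principal route and by a present secondary route, respectively. A route $Q$ \textit{touches} a principal route $P$ if $Q\ne P$ and $Q$ contains an internal vertex of $P$.

\begin{lemma}\label{lem:couple}\
\begin{enumerate}
\item[(i)] W.h.p.\ $G_n$ contains an $r$-subdivision of $\cP$, and $\cS$ has $o(K^2)$ edges.
\item[(ii)] Under $\Pd_\psi$, the pair $(\cP,\cS)$ is within total variation distance $o(1)$ of a pair $(\cP',\cS)$ with the following properties. The edges of $\cP'$ are independent of each other and of $\cS$, and $ij$ is absent from $\cP'$ with probability $\exp\{-(1+o(1))x_ix_j\}$, uniformly in $i,j\in W$.
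\end{enumerate}
\end{lemma}

\begin{proof}
We start with the two error terms of the Chen--Stein method \cite{AGG89},
\[
b_1:=\sum\pi_P\pi_Q,\qquad b_2:=\sum\Pd_\psi(P\text{ and }Q\text{ are present}),
\]
where the sums run over principal $P$ and over all $Q$ touching $P$. By \eqref{eq:yy}, each nonzero term is at most $C\prod_vy_v^{\deg v}$. For $b_1$ the degrees are taken in the multigraph consisting of the edges of $P$ and the edges of $Q$. For $b_2$ they are taken in the multigraph with one edge for each point used by $P$ or $Q$.

In both cases some internal vertex of $P$ has degree at least three. For $b_1$ this is clear. For $b_2$, suppose that all of them have degree two. A vertex larger than $M$ is not an end of $Q$. So if $Q$ contains an internal vertex of $P$, it contains both edges of $P$ at that vertex, with the same points. Following $P$ in both directions, we find that $Q$ contains every edge of $P$. As $Q$ has at most $r+1$ edges, $Q=P$, a contradiction.

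There are boundedly many shapes of multigraphs. We sum over the positions of their vertices using \eqref{eq:sums}. Each end contributes at most $CN$, the vertex just found contributes at most $CM^{-1/2}$, and every other vertex contributes at most $CL$. Thus
\[
b_1+b_2\le CN^4L^{2r}M^{-1/2}=o(1).
\]
In particular, w.h.p.\ the present principal routes are internally disjoint. Their internal vertices lie outside $W$, so $G_n$ contains an $r$-subdivision of $\cP$. A secondary route has fewer than $r$ internal vertices, or has an internal vertex at most $M$. So the expected number of present secondary routes is at most
\[
CNL^{r-1}\log M=CL^{2r-1/4}=o(K^2),
\]
and Markov's inequality completes the proof of (i).

For (ii), replace the indicators of the principal routes, one at a time, by independent Bernoulli variables with the same means. Consider the step for $P$, and let $Y$ be the vector of all other route indicators not yet replaced, including the secondary ones. This step changes the joint law by
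\[
2\pi_P\,d_{TV}\big(\mathrm{Law}(Y\mid P\text{ is present}),\mathrm{Law}(Y)\big)
\]
in total variation. The conditional law is obtained by resampling only the targets of the points of $P$, conditioned to fall in the prescribed vertices. These points belong to internal vertices of $P$. So $Y$ changes only if some $Q$ touching $P$ is present before or after the resampling. Summing over $P$, the total change is at most $2(b_1+b_2)$.

Let $\cP'$ be the graph defined by the new variables. The pair $ij$ is absent from it with probability $\prod(1-\pi_P)$, the product being over the principal routes from $i$ to $j$. By \eqref{eq:yy} and \eqref{eq:sums}, $\pi_P=o(1)$ uniformly over principal routes. Now apply Lemma~\ref{lem:mean}.
\end{proof}

\subsection{Cliques and dense subgraphs}
Taking $d$ large in \eqref{eq:sums} shows that $x_i\le L^{-1/4+o(1)}$ for all $i>N$. Also $N_0=o(K)$. By Lemma~\ref{lem:edge}(iii),
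\begin{equation}\label{eq:count}
\#\{i\in W:x_i\ge s\}\sim\Lambda/s^2\qquad\text{for }L^{-1/8}\le s\le C\sqrt{\log\Lambda}.
\end{equation}
The division into heavy and light vertices in the next proof follows Janson, {\L}uczak and Norros \cite{JLN10}, who studied cliques in graphs with independent edges and heavier-tailed weights.

\begin{proposition}\label{prop:window}
For every $\e>0$, w.h.p.:
\begin{enumerate}
\item[(i)] $G_n$ contains an $r$-subdivision of a clique with at least $(1-\e)K$ vertices;
\item[(ii)] every subset of $W$ whose vertices are pairwise at distance at most $r+1$ in $G_n$ has at most $(1+\e)K$ elements;
\item[(iii)] $\dt_r(G_n)\ge(2-\e)\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:couple} we may work with $\cP'$ in place of $\cP$. Fix a small $\eta>0$.

(i) There are $(1+o(1))K/(1+2\eta)$ vertices $i\in W$ with $x_i^2\ge(1+2\eta)\log\Lambda$. Each pair of them is absent from $\cP'$ with probability at most $\Lambda^{-1-\eta}$. So w.h.p.\ only $o(K)$ pairs are absent, and deleting one vertex from each leaves a clique.

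(ii) Such a subset is a clique of $\cP\cup\cS$. Call $i\in W$ \textit{light} if $x_i^2<(1-2\eta)\log\Lambda$. There are $(1+o(1))K/(1-2\eta)$ vertices in $W$ that are not light. A pair of light vertices is absent from $\cP'$ with probability at least $\Lambda^{-1+\eta}$. Let $q:=\lceil\eta K\rceil$, and condition on $\cS$, assuming that it has at most $q^2/8$ edges. Every set of $q$ vertices then contains at least $q^2/4$ pairs outside $\cS$. Hence the probability that some $q$ light vertices form a clique of $\cP'\cup\cS$ is at most
\[
N^q\exp\{-\Lambda^{-1+\eta}q^2/4\}=o(1).
\]

(iii) Let $S:=\{i\in W:L^{-1/8}\le x_i\le L^{-1/16}\}$. By \eqref{eq:count},
\[
|S|\sim\Lambda L^{1/4},\qquad\sum_{i\in S}x_i\sim2\Lambda L^{1/8}.
\]
Each pair in $S$ is an edge of $\cP'$ with probability $(1+o(1))x_ix_j$. So the number of edges inside $S$ has mean $(2+o(1))\Lambda^2L^{1/4}=(2+o(1))\Lambda|S|$. It is concentrated by Chebyshev's inequality.
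\end{proof}

\section{Upper bounds for arbitrary branch vertices}\label{sec:upper}
\subsection{Minors with late roots}
The following notion covers both subdivisions and shallow minors.

\begin{definition}
An \textup{$r$-model} of $K_k$ consists of $k$ disjoint rooted trees and one chosen edge between each two of them, such that the path joining the two roots through this edge has at most $r$ internal vertices.
\end{definition}

\begin{proposition}\label{prop:late}
Let $h:=4r+8$. W.h.p.\ $G_n$ contains no $r$-model of $K_h$ in which all vertices are larger than $N_0$ and all roots are larger than $N$.
\end{proposition}

\begin{proof}
Given such a model, let $H_0$ be the union of its $B:=\binom h2$ paths between roots. Then $|E(H_0)|-|V(H_0)|=B-h$. Only roots can have degree one in $H_0$. If a root has degree one, the paths leaving it run together until they separate, at a vertex of its tree of degree at least three. Delete this common initial segment, keeping its last vertex. Doing so in every such tree gives a graph $H$ of bounded size and minimum degree at least two, with
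\begin{equation}\label{eq:excess}
\sum_{v\in V(H)}\Big(\frac{\deg_Hv}2-1\Big)=B-h.
\end{equation}

Call one of the $B$ paths \textit{direct} if it has exactly $r$ internal vertices and all of them have degree two in $H_0$. Let $D\le B$ be the number of direct paths. They are edge-disjoint and are contained in $H$. Therefore
\begin{equation}\label{eq:roots}
\sum_{\text{roots }v\in V(H)}\Big(\frac{\deg_Hv}2-1\Big)\ge D-h.
\end{equation}
Apart from at most one vertex in each tree, a vertex of degree two in $H$ is an internal vertex of one of the $B$ paths and has degree two in $H_0$. So $H$ has at most $(r-1)B+D+h$ vertices of degree two.

Fix the shape of $H$ and sum over the positions of its vertices, using \eqref{eq:yy} and \eqref{eq:sums}. A vertex of degree two contributes at most $CL$. A vertex of degree $d\ge3$ contributes at most $CN_0^{1-d/2}$, and at most $CN^{1-d/2}$ if it is a root. Since $N/N_0=L^{3/4}$, relations \eqref{eq:excess} and \eqref{eq:roots} bound the expected number of copies by $CL^\beta$, where
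\begin{align*}
\beta&=(r-1)B+D+h-\Big(r-\frac14\Big)(B-h)-\frac34(D-h)\\
&\le-\frac B2+\Big(r+\frac32\Big)h<0.
\end{align*}
There are boundedly many shapes, and the result follows.
\end{proof}

\subsection{Dense subdivisions}
We need a standard tail bound. Consider a family of routes with $\sum\pi_P\le\mu$. The expected number of ordered $j$-tuples of present routes from this family that use pairwise disjoint sets of points is at most $\mu^j$. Hence, for an integer $j<s$,
\begin{equation}\label{eq:tail}
\Pd_\psi(\text{at least $s$ such routes with disjoint points are present})\le\Big(\frac{\mu}{s-j}\Big)^j.
\end{equation}

\begin{proposition}\label{prop:dense}
For every $\e>0$, w.h.p.\ $\dt_r(G_n)\le(2+6\e)\Lambda$.
\end{proposition}

\begin{proof}
Suppose that $G_n$ contains a $(\le r)$-subdivision of a simple graph with $q$ vertices and more than $(2+6\e)\Lambda q$ edges. Then $q\ge\Lambda$. Let $S$ be the set of branch vertices, and put $J:=q\sqrt L$ and $j:=\lfloor\e\Lambda q\rfloor$. The paths of the subdivision give present routes with disjoint sets of points. We divide them into three classes.

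The first class consists of the routes with an end at most $\sqrt L$ or an internal vertex at most $J$. There are at most $q\sqrt L+J\le\e\Lambda q$ of them, for large $n$.

The second class consists of the routes with both ends in $(\sqrt L,J]$ and exactly $r$ internal vertices, all larger than $J$. Fix $S\cap[1,J]$. By Lemmas~\ref{lem:mean} and~\ref{lem:edge}(iii), the sum of $\pi_P$ over all possible routes of this class is at most
\[
(1+o(1))\frac\lambda2\Big(\sum_{i\in S,\,i\le J}z_i\Big)^2\le(2+\e)\Lambda q.
\]
There are at most $(e\sqrt L)^q$ choices for $S\cap[1,J]$. By \eqref{eq:tail}, the probability that this class has at least $(2+3\e)\Lambda q$ members for some $S$ is at most
\[
(e\sqrt L)^q\Big(\frac{2+\e}{2+2\e}\Big)^j.
\]

Each remaining route has fewer than $r$ internal vertices or an end larger than $J$. H\"older's inequality and \eqref{eq:sums} give
\[
\sum_{i\in S,\,i>J}y_i\le q^{2/3}\Big(\sum_{i>J}y_i^3\Big)^{1/3}\le C\sqrt q\,L^{-1/12}.
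\]
The same argument with $q$ in place of $J$ gives $\sum_{i\in S}y_i\le C\sqrt q$. So the sum of $\pi_P$ over all possible routes of the third class is at most $CL^{r-1/12}q$. By \eqref{eq:tail}, the probability that this class has at least $2\e\Lambda q$ members for some $S$ is at most $n^q(CL^{-1/12})^j$.

Since $j\ge cLq$, both probabilities are at most $e^{-q}$ for large $n$. Their sum over $q\ge\Lambda$ is $o(1)$, which proves the proposition.
\end{proof}

\section{Bounds for the other degree exponents}\label{sec:other}
\subsection{Bounded density for $\delta>0$}
\begin{proposition}\label{prop:positive}
If $\delta>0$, then $\sup_n\dt_r(G_n)<\infty$ almost surely, for every $r\ge1$.
\end{proposition}

\begin{proof}
Let $\e:=1/2-\gamma>0$ and $l(v):=\lfloor\log_2v\rfloor$. By \eqref{eq:yy}, an edge $\{u,v\}$ of a route contributes a factor at most $Cy_uy_v2^{-\e|l(u)-l(v)|}$. Sum over the internal vertices one dyadic block at a time, using Lemma~\ref{lem:edge}(ii) with $d=2$. The sum of $\pi_P$ over the routes from $i$ to $j$ is then at most
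\[
Cy_iy_j2^{-\e|l(i)-l(j)|/2}.
\]

Fix a set $S\subseteq[n]$ of size $q\ge1$. Let $q_l$ be the number of $i\in S$ with $l(i)=l$, and put $\alpha_l:=q_l2^{-l}\le1$. By H\"older's inequality and Lemma~\ref{lem:edge}(ii) with $d=3$,
\[
\sum_{i\in S,\,l(i)=l}y_i\le Cq_l^{1/2}\alpha_l^{1/6}.
\]
Give a route $P$ with ends $i,j\in S$ the weight $\pi_P(\alpha_{l(i)}\alpha_{l(j)})^{-1/6}$. The total weight of these routes is at most
\[
C\sum_{l,l'}\sqrt{q_lq_{l'}}\,2^{-\e|l-l'|/2}\le C'q,
\]
where $C'$ does not depend on $S$ or $n$.

Let $D\ge\max\{12,4eC'\}$. Suppose that $S$ is the set of branch vertices of a $(\le r)$-subdivision of a graph with minimum degree at least $D$. Then there are $s\ge Dq/2$ present routes with disjoint sets of points, and each $i\in S$ is an end of at least $D$ of them. The probability of this event is at most
\[
\prod_l\alpha_l^{Dq_l/6}\sum_{s\ge Dq/2}\frac{(C'q)^s}{s!}\le2\prod_l\big(\alpha_l^22^{-D/2}\big)^{q_l},
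\]
where the products run over the $l$ with $q_l\ge1$. There are at most $(e/\alpha_l)^{q_l}$ ways to choose $q_l$ vertices in block $l$, and $\alpha_l^{q_l}\le q_l2^{-l}$. Summing over all nonempty $S$ therefore gives at most
\[
2\Big[\prod_{l\ge0}\Big(1+2^{-l}\sum_{j\ge1}j\,(e2^{-D/2})^j\Big)-1\Big]=O(2^{-D/2}).
\]
A graph with at least $D$ edges per vertex has a subgraph of minimum degree at least $D$. So $\Pd_\psi(\dt_r(G_n)\ge D)=O(2^{-D/2})$, uniformly in $n$. Since $\dt_r(G_n)$ is nondecreasing in $n$, the result follows.
\end{proof}

\subsection{Lower bound for $\delta<0$}
For the rest of this section $\delta<0$, so that $0<a<1$ and $\gamma>1/2$. Given $k<n$, define for $j\ge-1$
\[
\beta_j:=(k/n)^{a^j},\qquad F_j:=n\beta_j^{1-\gamma}=n\beta_{j+1}^\gamma.
\]
Both sequences are increasing. With $A$ as in Theorem~\ref{thm:other}, put
\begin{equation}\label{eq:Q}
Q:=\frac{F_{\lfloor(\rho-1)/2\rfloor}F_{\lfloor\rho/2\rfloor}}{n}=n(k/n)^A.
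\end{equation}
We have $0<A<1$, and $Q=k^2$ exactly when $k=n^\theta$. Layers of hubs with this doubly exponential spacing, linked through late vertices, are familiar from the study of distances \cite{DHH10,DMM12}.

\begin{proposition}\label{prop:neglower}
W.h.p.\ $\omega_\rho(G_n)\ge k:=\lfloor n^\theta/L\rfloor$.
\end{proposition}

\begin{proof}
Let $j:=\lfloor(\rho-1)/2\rfloor$, $j':=\lfloor\rho/2\rfloor$, and $U_i:=\lceil n\beta_i\rceil$ for $0\le i\le j'$, so that $U_0=k$. Choose $c_0>0$ with $\Pd(\xi\ge c_0)>3/4$. By Hoeffding's inequality and the Borel--Cantelli lemma, for almost every $\psi$ and all large integers $U$ the interval $(U,3U]$ contains at least $U$ vertices with $\xi_v\ge c_0$. Choose a set $V_i$ of $U_i$ such vertices in $(U_i,3U_i]$. For large $n$ these sets are disjoint and lie in $[1,n/2]$.

A vertex $v\in(n/2,n]$ is a \textit{connector} for the ordered pair $(u,u')$ if the first point of $I_v$ has its target in $I_u$ and the second has its target in $I_{u'}$. For distinct $u\in V_i$ and $u'\in V_l$, Lemma~\ref{lem:edge}(i) shows that this has probability at least $cn^{-2}(\beta_i\beta_l)^{-\gamma}$. By discarding connectors independently at random, we make the probability exactly equal to this value. We then use only the first $\nu$ vertices of $(n/2,n]$, where $\nu$ is an independent Poisson variable of mean $n/4$. Up to an error $o(1)$ in total variation, the numbers of connectors for different ordered pairs are now independent Poisson variables, with means $cn^{-1}(\beta_i\beta_l)^{-\gamma}$.

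We grow $k$ disjoint trees rooted at the vertices of $V_0$. Suppose that all trees have the same number of vertices in $V_i$, at least $cU_i/k$, all at depth $2i$, and that $i<j'$. For $u'\in V_{i+1}$, consider the connectors for the pairs $(u,u')$ with $u\in V_i$ in a given tree. Their number is Poisson, with the same mean for every tree, and this mean is at least
\[
\frac{cU_i}{kn}(\beta_i\beta_{i+1})^{-\gamma}\ge\frac ck\,\beta_i^{1-\gamma}\beta_{i+1}^{-\gamma}=\frac ck.
\]
If there is such a connector for at least one tree, choose one uniformly among all of them and use it to attach $u'$. The vertices $u'$ behave independently, and each joins any given tree with probability at least $c/k$. Since $U_{i+1}/k$ is at least a positive power of $n$, Chernoff's bound shows that w.h.p.\ every tree gains at least $cU_{i+1}/k$ vertices. Discard some of them to make these numbers equal, and continue up to $V_{j'}$.

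We have not yet looked at the connectors for pairs $(u,u')$ with $u\in V_{j'}$ and $u'\in V_j$. Given two different trees, the number of these with $u$ in the first and $u'$ in the second is Poisson with mean at least
\[
\frac{cU_jU_{j'}}{k^2n}(\beta_j\beta_{j'})^{-\gamma}\ge\frac{cQ}{k^2}\ge cL^{2-A}.
\]
As $2-A>1$, w.h.p.\ every pair of trees has such a connector. Add it to the tree containing $u'$. A vertex is a connector for at most one pair, so the trees remain disjoint. They are pairwise adjacent and have depth at most $\max\{2j',2j+1\}=\rho$.
\end{proof}

\subsection{Upper bound for $\delta<0$}
We first dominate the edges by independent ones, at the cost of a power of $L$. A comparison of this kind, based on simultaneous bounds for all degrees, was used in \cite{ARS19} to count triangles in a model with edge-steps. We then show that the $\rho$-neighborhood of any $k$ vertices has too few independent cycles to contain a $K_k$ minor.

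\begin{proposition}\label{prop:negupper}
There is $b=b(m,\delta,\rho)$ such that w.h.p.\ $\omega_\rho(G_n)\le n^\theta L^b$.
\end{proposition}

\begin{proof}
Write $Y\lesssim Y'$ if $Y\le L^{b'}Y'$ for large $n$, where $b'$ depends only on $m,\delta,\rho$. Let $k:=\lceil n^\theta L^b\rceil$. The exponents hidden in $\lesssim$ will not depend on $b$.

\textit{Independent edges.} Give each point $t\le mn$ a sequence of independent targets with law \eqref{eq:urn}, the first being $X_t$. Keep the first $\nu_t$ of them, where the $\nu_t$ are independent Poisson variables of mean $2L$. The graph $G^*$ formed by all kept targets has independent edges under $\Pd_\psi$. W.h.p.\ every $\nu_t$ is positive, and then $G_n\subseteq G^*$. Put
\[
f(v):=(n/v)^\gamma,\qquad g(v):=(n/v)^{1-\gamma},
\]
and write $f(S)$ and $g(S)$ for the sums over a set $S$. By Lemma~\ref{lem:edge}(i) and the bound $\max_{v\le n}\xi_v\le L^2$,
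\begin{equation}\label{eq:star}
\Pd_\psi(uv\in G^*)\lesssim\frac{f(u)g(v)+g(u)f(v)}n.
\end{equation}
Let $O_j:=\{v:v\le n\beta_j\}$ for $j\ge0$. Comparison with integrals gives
\begin{equation}\label{eq:fg}
\begin{gathered}
f(O_j)\lesssim F_j,\qquad g(O_j)\lesssim F_{j-1},\\
\sum_{v\le n}g(v)^2\lesssim n,\qquad\sum_{v\le n}f(v)g(v)\lesssim n,\qquad\sum_{v\in[n]\setminus O_j}f(v)^2\lesssim\frac{nF_j}{F_{j-1}}.
\end{gathered}
\end{equation}
Since $k\le n\beta_j$, we also have
\begin{equation}\label{eq:max}
kf(v)\le F_j,\qquad kg(v)\le F_{j-1}\qquad(v\notin O_j).
\end{equation}

We use two tail bounds. If $Y$ is a sum of independent variables with values in $[0,w]$, then $\Ed e^{Y/w}\le e^{2\Ed Y/w}$, so
\begin{equation}\label{eq:chern}
\Pd(Y>2\Ed Y+2wkL)\le n^{-2k}.
\end{equation}
If $d$ is a sum of independent indicators with mean $\mu$, then
\[
\Ed2^{(d-1)^+}\le\Ed(2^d-d)\le e^\mu-\mu\le e^{\mu^2}.
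\]
So for independent such sums $d_v$ with means $\mu_v$,
\begin{equation}\label{eq:surplus}
\Pd\Big(\sum_v(d_v-1)^+>2\sum_v\mu_v^2+3kL\Big)\le n^{-2k}.
\end{equation}

\textit{Exploration.} Fix a set $B_0$ of $k$ vertices. For $1\le t\le\rho$, let $B_t$ consist of $B_{t-1}$, its neighbors in $G^*$, and $O_{\lfloor t/2\rfloor}$. Define the layers $D_0:=B_0$ and $D_t:=B_t\setminus B_{t-1}$. Step $t$ examines only the pairs with one vertex in $D_{t-1}$ and the other outside $B_{t-1}$. We claim that, with probability $1-O(n^{-2k})$,
\begin{equation}\label{eq:ind}
f(B_t)\lesssim F_{\lfloor t/2\rfloor},\qquad g(B_t)\lesssim F_{\lfloor(t-1)/2\rfloor}\qquad(0\le t\le\rho).
\end{equation}
For $t=0$ this follows from \eqref{eq:fg}, because $f$ and $g$ are decreasing and $O_0=[k]$.

Assume \eqref{eq:ind} for $t-1$. Put $j:=\lfloor t/2\rfloor$ and $i:=\lfloor(t-1)/2\rfloor$, so that $j-1\le i\le j$. For $v\notin B_{t-1}$, let $d_v$ be the number of neighbors of $v$ in $D_{t-1}$. Given the earlier steps, these are independent sums of independent indicators. By \eqref{eq:star} their means satisfy
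\[
\mu_v\lesssim\frac{F_i\,g(v)+F_{j-1}f(v)}n.
\]
With all sums restricted to $v\notin B_{t-1}$, the estimates \eqref{eq:fg} yield
\[
\sum_{v\notin O_j}\mu_vf(v)\lesssim F_j,\qquad\sum_{v\notin O_j}\mu_vg(v)\lesssim F_i,
\]
\[
\sum_{v\in O_j}\mu_v+\sum_{v\notin O_j}\mu_v^2\lesssim\frac{F_iF_j}n\le Q.
\]
Apply \eqref{eq:chern} to the sums of $f(v)$ and of $g(v)$ over the $v\notin O_j$ with $d_v\ge1$. By the first two bounds and \eqref{eq:max}, this proves \eqref{eq:ind} for $t$. The last bound, with \eqref{eq:chern} and \eqref{eq:surplus}, shows in addition that
\begin{equation}\label{eq:extra}
\sum_{v\in O_j}d_v+\sum_{v\notin O_j}(d_v-1)^+\lesssim Q+k
\end{equation}
with probability $1-O(n^{-2k})$.

\textit{Counting cycles.} No pair inside a single layer has been examined. By \eqref{eq:star} and \eqref{eq:ind}, the number of edges inside layers has conditional mean $\lesssim f(B_\rho)g(B_\rho)/n\lesssim Q$. So it is $\lesssim Q+k$ with probability $1-O(n^{-2k})$. Every other edge inside $B_\rho$ joins consecutive layers. Delete the edges inside layers and those counted in \eqref{eq:extra}. Each vertex is left with at most one edge to the previous layer, so what remains is a forest. Thus the cycle space of $G^*[B_\rho]$ has dimension $\lesssim Q+k$.

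There are at most $n^k$ choices of $B_0$, so w.h.p.\ this holds for all of them. Suppose that $K_k$ is a minor of depth $\rho$ of $G^*$, and take for $B_0$ the centers of its $k$ subgraphs. Then $K_k$ is a minor of $G^*[B_\rho]$, which forces $\binom{k-1}2\lesssim Q+k$. But \eqref{eq:Q} gives $k^2/Q\ge L^{b(2-A)}$, and $k\ge n^\theta$. For $b$ large enough this is a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Fix $\e>0$ and consider an $r$-model of $K_k$ in $G_n$. At most $N_0$ of its trees contain a vertex at most $N_0$, and we discard them. By Proposition~\ref{prop:late}, w.h.p.\ fewer than $4r+8$ of the remaining trees have a root larger than $N$. The other roots lie in $W$ and are pairwise at distance at most $r+1$. By Proposition~\ref{prop:window}(ii), w.h.p.\ every $r$-model therefore satisfies
\[
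k\le N_0+4r+8+(1+\e)K\le(1+2\e)K.
\]
A $(\le r)$-subdivision of $K_k$ is an $r$-model: choose one edge on each of its paths as the edge between the two trees. Together with Proposition~\ref{prop:window}(i), this shows that $\wt_r(G_n)/K\to1$ in probability. Since $K\sim\kappa_rL^r/(r\log L)$, the first limit follows.

For the second limit take $r=2\rho$. A $(\le2\rho)$-subdivision of $K_k$ is a minor of depth $\rho$, as is seen by cutting each path in the middle. Conversely, a minor of depth $\rho$ gives a $2\rho$-model, by taking breadth-first trees from the centers. So the same two bounds apply to $\omega_\rho(G_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Combine Propositions~\ref{prop:window}(iii) and~\ref{prop:dense}, and recall that $\Lambda=\kappa_r(\log n)^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Proposition~\ref{prop:positive}, applied to every $r$, gives bounded expansion for $\delta>0$. In a class of bounded expansion the minors of each fixed depth have bounded density \cite{NO12}, and hence bounded clique number. This proves (i). Part (ii) follows from Propositions~\ref{prop:neglower} and~\ref{prop:negupper}.
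\end{proof}

\end{document}
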